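\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbf F}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}

\def\ge{\geqslant}
\def\le{\leqslant}

\title[The $p$-Jordan bound for the plane Cremona group]{A short proof of the sharp $p$-Jordan bound for the plane Cremona group in odd characteristic}
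\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp bound, due to Chen and Shramov, for the index of a normal abelian subgroup in a finite group of birational transformations of the plane in odd characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

C.\,Jordan proved that a finite subgroup of $\GL_n(\mathbb C)$ has a normal abelian subgroup whose index is bounded in terms of $n$. J.-P.\,Serre \cite[Theorem~5.3]{Serre} established the analogous property for the group $\Cr_2(\Bbbk)$ of birational transformations of $\PP^2$ over a field $\Bbbk$ of characteristic zero. E.\,Yasinsky \cite{Yasinsky} showed that for algebraically closed $\Bbbk$ the best bound is $7200$.

In characteristic $p>0$, the groups $\PSL_2(\FF_{p^n})$ show that a bound for a finite group $G$ has to involve the order of its $p$-Sylow subgroup $G_{(p)}$.

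\begin{definition}[{\cite[Definition~1.6]{Hu}}]
A group is \emph{$p$-Jordan} if, for some constants $J$ and $e$, each of its finite subgroups $G$ has a normal abelian subgroup $A$ with $p\nmid |A|$ and $[G:A]\le J\cdot|G_{(p)}|^e$.
\end{definition}

General linear groups in characteristic $p$ are $p$-Jordan with $e=3$ by a theorem of M.\,Larsen and R.\,Pink \cite[Theorem~0.4]{LarsenPink}. Y.\,Chen and C.\,Shramov proved the same for $\Cr_2(\Bbbk)$ in \cite[Theorem~1.6]{CS24}, and later found the optimal constants for odd $p$. The aim of this note is to give a simpler proof of the latter result.

\begin{theorem}[{\cite[Theorem~1.9]{CS25}}]\label{theorem:main}
Let $\Bbbk$ be a field of odd characteristic $p$, and set
$$
J_p=\begin{cases}
7200, &\text{if } p\ge 7,\\
168, &\text{if } p=5,\\
10, &\text{if } p=3.
\end{cases}
$$
Then any finite group $G\subset\Cr_2(\Bbbk)$ has a normal abelian subgroup $A$ such that $p\nmid|A|$ and
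$$
[G:A]\le J_p\cdot|G_{(p)}|^3.
$$
If $\Bbbk$ is algebraically closed, this fails with any smaller constant in place of $J_p$, and it fails for every constant if the exponent $3$ is decreased.
\end{theorem}

As in \cite{Serre}, \cite{Yasinsky}, and \cite{CS25}, we make $G$ act on a conic bundle or on a del Pezzo surface. The proof in \cite{CS25} treats conic bundles by studying, for each type of finite subgroup of $\PGL_2(\Bbbk)$, its automorphisms and the extensions of cyclic groups by it. We replace all of this with two observations. The first is that it suffices to find a normal subgroup which is abelian modulo a normal $p$-subgroup, at no cost in the constant (Lemma~\ref{lemma:reduction}). The stabilizer of a point together with a tangent direction is a group of this kind. The second is that one gets a very small constant whenever a subgroup of index at most $2$ fixes a point or preserves a smooth rational curve (Proposition~\ref{proposition:curve}). For a conic bundle, either this applies to a fiber, or the group acting on the base is small compared with its $p$-Sylow subgroup, and then a subgroup acting fiberwise already has small enough index. So no extension problem arises. The same proposition handles del Pezzo surfaces of degree $1$, and groups which preserve a point, a line, or a conic in $\PP^2$.

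The other main change concerns cubic surfaces. Here we project from a line to show that a $2$-Sylow subgroup has order at most $16$, which leaves a single case to examine. This removes the need for the list of maximal subgroups of $\PSU_4(\FF_2)$, for lifting to characteristic zero, and for the classification of automorphism groups of complex cubic surfaces.

Like \cite{CS25}, we use the classical lists of finite subgroups of $\PGL_2(\Bbbk)$ and $\PGL_3(\Bbbk)$. The estimates for the groups in these lists, the reduction from del Pezzo surfaces of degree $2$ to $\PP^2$, and the examples showing sharpness follow that paper. Lemmas~\ref{lemma:reduction}, \ref{lemma:P1}, and Corollary~\ref{corollary:quadric} are variants of \cite[Lemma~5.3, Lemma~7.3, and Corollary~7.4]{CS25}. In characteristic zero, fixed points of subgroups of small index were used to bound Jordan constants by Yu.\,Prokhorov and C.\,Shramov \cite{PS}. No result proved in \cite{CS25} is assumed below.

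\smallskip

Section~\ref{section:preliminaries} contains the group theory that we need. Section~\ref{section:P1} deals with $\PP^1$ and $\PP^1\times\PP^1$, and Section~\ref{section:curves} with invariant points and curves. These results are applied to the plane, to conic bundles, and to del Pezzo surfaces in Sections~\ref{section:P2}, \ref{section:CB}, and~\ref{section:dP}. Theorem~\ref{theorem:main} is deduced in Section~\ref{section:proof}.

Since $\Cr_2(\Bbbk)\subset\Cr_2(\bar\Bbbk)$, \emph{we assume from now on that $\Bbbk$ is algebraically closed of odd characteristic $p$}. The letter $q$ stands for a power of $p$. We write $\mumu_n$, $\mathfrak S_n$, and $\mathfrak A_n$ for the cyclic, symmetric, and alternating groups, and $\Phi(P)$ for the Frattini subgroup of $P$. All surfaces are smooth, irreducible, and projective.

\section{Preliminaries}\label{section:preliminaries}

This section restates the required bound in a more convenient form. Besides the theorems of Sylow and Maschke, we use the following textbook facts.

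\begin{theorem}[{see e.g. \cite{Isaacs}}]\label{theorem:textbook}
The following hold for finite groups.
\begin{itemize}
\item[(i)] (Schur--Zassenhaus.) A normal Sylow subgroup has a complement.
\item[(ii)] (Burnside.) Let $\ell$ be a prime. A group of order coprime to $\ell$ which acts faithfully on an $\ell$-group $P$ also acts faithfully on the $\FF_\ell$-vector space $P/\Phi(P)$.
\item[(iii)] (Burnside, Fitting.) A group of order $2^a3^b$ is solvable. In a solvable group, the largest nilpotent normal subgroup contains its own centralizer.
\end{itemize}
\end{theorem}

A finite group is \emph{$p$-by-abelian} (respectively, \emph{$p$-by-cyclic}) if it has a normal $p$-subgroup with abelian (respectively, cyclic) quotient. The $p$-Sylow subgroup of such a group is normal. Both properties pass to subgroups and quotients, and the first one passes to direct products.

\begin{definition}
The \emph{weight} of a finite group $G$ is $w(G)=|G|/|G_{(p)}|^3$. We denote by $j(G)$ the minimum of $w(G/M)$ over all normal $p$-by-abelian subgroups $M\subset G$.
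\end{definition}

Clearly $j(G)\le w(G)\le|G|$, and $w(G)=w(N)\,w(G/N)$ for every normal subgroup $N\subset G$.

\begin{example}\label{example:Lie}
The group $\PGL_2(\FF_q)$ has order $q(q^2-1)<q^3$. The groups $\PGL_3(\FF_q)$ and $\PGU_3(\FF_q)$ have orders $q^3(q^2-1)(q^3\mp1)<q^9$. So these groups have weight less than $1$. The same holds for their subgroups $\PSL_2(\FF_q)$, $\PSL_3(\FF_q)$, and $\PSU_3(\FF_q)$, whose indices are coprime to $p$.
\end{example}

By the next lemma, the bound in Theorem~\ref{theorem:main} will follow once we show that $j(G)\le J_p$.

\begin{lemma}\label{lemma:reduction}
Any finite group $G$ has a normal abelian subgroup $A$ with $p\nmid|A|$ and $[G:A]\le j(G)\cdot|G_{(p)}|^3$.
\end{lemma}

\begin{proof}
Choose a normal $p$-by-abelian subgroup $M$ with $w(G/M)=j(G)$. By Theorem~\ref{theorem:textbook}(i) we have $M=P\rtimes T$, where $P=M_{(p)}$ and $T$ is abelian. Let $A$ be the centralizer of $P$ in $T$. It is central in $M$. Conversely, a central element of $M$ of order coprime to $p$ generates together with $T$ a group of order coprime to $p$, so it lies in $T$, and hence in $A$. Thus $A$ is characteristic in $M$ and normal in~$G$.

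By Theorem~\ref{theorem:textbook}(ii), the group $T/A$ acts faithfully on $P/\Phi(P)$. Write this space as a direct sum of simple $\FF_p[T]$-modules $V_i$. Since $T$ is abelian, the vectors fixed by any given element of $T$ form a submodule. Hence the image of $T$ in $\GL(V_i)$ acts freely on $V_i\setminus\{0\}$. It follows that $[T:A]\le\prod|V_i|\le|P|$, and
$$
[G:A]\le|G/M|\cdot|P|^2\le|G/M|\cdot|P|^3=w(G/M)\cdot|G_{(p)}|^3.
$$
\end{proof}

\section{Projective line}\label{section:P1}

Here we estimate the weights of finite subgroups of $\PGL_2(\Bbbk)$. Such a subgroup is called \emph{primitive} if it has no orbit of length $1$ or $2$ on $\PP^1$.

A finite group fixing the point $\infty$ consists of maps $z\mapsto\alpha z+\beta$, and so is $p$-by-cyclic; in particular, it is cyclic if its order is coprime to $p$. A finite group with the orbit $\{0,\infty\}$ has a cyclic subgroup of index $2$ formed by maps $z\mapsto\alpha z$, and its other elements are involutions $z\mapsto\alpha/z$. The remaining groups are given by the classification usually named after L.\,E.\,Dickson.

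\begin{theorem}[{see e.g. \cite[Theorems~B and~C]{Faber}}]\label{theorem:Dickson}
Up to isomorphism, a primitive finite subgroup of $\PGL_2(\Bbbk)$ is $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, or one of the groups $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$ with $q>3$.
\end{theorem}

Recall that for $q>3$ the group $\PSL_2(\FF_q)$ is simple, and is the only proper non-trivial normal subgroup of $\PGL_2(\FF_q)$.

Define constants $a_p$ and $b_p$ by the table below. Its three middle columns are the bounds which we will obtain from them. None of these exceeds $J_p$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|ccc|c}
 & a_p & b_p & \max\{8,2a_p\} & a_pb_p & 2b_p^2 & J_p\\ \hline
p\ge7 & 60 & 60 & 120 & 3600 & 7200 & 7200\\
p=5 & 24 & 6 & 48 & 144 & 72 & 168\\
p=3 & 20/9 & 20/9 & 8 & 400/81 & 800/81 & 10
\end{array}
$$

\begin{lemma}\label{lemma:P1}
Let $F\subset\PGL_2(\Bbbk)$ be a finite group.
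\begin{itemize}
\item[(i)] If $F$ is primitive, then $w(F)\le a_p$, and $F$ has no non-trivial normal $p$-by-cyclic subgroups.
\item[(ii)] There is a characteristic $p$-by-abelian subgroup $N\subset F$ such that every normal subgroup of $F/N$, including $F/N$ itself, has weight at most~$b_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The groups $\mathfrak A_4$ and $\mathfrak S_4$ have weight at most $24$, and less than $1$ if $p=3$. The weight of $\mathfrak A_5$ equals $60$, $12/25$, and $20/9$ for $p\ge7$, $p=5$, and $p=3$, respectively. Together with Example~\ref{example:Lie}, this gives the bound in~(i). A non-trivial normal subgroup of a group from Theorem~\ref{theorem:Dickson} contains either $\mumu_2^2$ or a non-abelian simple group. Since $p$ is odd, it is not $p$-by-cyclic. This proves~(i).

In~(ii), take $N=F$ if $F$ is $p$-by-abelian. Otherwise, if $F$ is not primitive, it is a non-abelian dihedral group, and we take its cyclic subgroup of index $2$, which is generated by the elements of order greater than $2$. Take $N=\mumu_2^2$ for $\mathfrak A_4$ and $\mathfrak S_4$, and $N=1$ for the other primitive groups. In every case, a normal subgroup of $F/N$ is either a subgroup of $\mathfrak S_3$, or one of $\mathfrak A_5$, $\PSL_2(\FF_q)$, and $\PGL_2(\FF_q)$. All of these have weight at most $b_p$.
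\end{proof}

\begin{corollary}\label{corollary:quadric}
If a finite group $G\subset\Aut(\PP^1\times\PP^1)$ contains an element $g$ interchanging the two rulings, then $j(G)\le2b_p^2\le J_p$.
\end{corollary}

\begin{proof}
Let $H\subset G$ be the subgroup of index $2$ preserving the rulings, and let $\pi_1,\pi_2\colon H\to\PGL_2(\Bbbk)$ be its actions on the factors. Choose $N\subset\pi_1(H)$ as in Lemma~\ref{lemma:P1}(ii), and set $M=\pi_1^{-1}(N)$ and $M'=gMg^{-1}$. The subgroup $M\cap M'$ is normal in $G$. It is $p$-by-abelian, because it embeds into $\pi_1(M)\times\pi_2(M')\cong N\times N$. Furthermore, $M/(M\cap M')$ is isomorphic to a normal subgroup of $H/M'\cong H/M\cong\pi_1(H)/N$. Hence
$$
j(G)\le w(G/H)\cdot w(H/M)\cdot w\big(M/(M\cap M')\big)\le2b_p^2.
$$
\end{proof}

\section{Invariant points and curves}\label{section:curves}

This section contains the main step of the proof. We begin with a standard local fact.

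\begin{lemma}\label{lemma:point}
Let $S$ be a surface, and let $M\subset\Aut(S)$ be a finite group fixing a point $x$.
\begin{itemize}
\item[(i)] The kernel of the action of $M$ on $T_xS$ is a $p$-group.
\item[(ii)] If $M$ preserves a line in $T_xS$, then $M$ is $p$-by-abelian. If it acts trivially on this line, then it is $p$-by-cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{S,x}$. An element of the kernel acts trivially on every $\mathfrak m^n/\mathfrak m^{n+1}$, and so unipotently on every $\mathcal O_{S,x}/\mathfrak m^n$. If its order is coprime to $p$, the latter actions are trivial. Since $\bigcap\mathfrak m^n=0$, such an element acts trivially on $\mathcal O_{S,x}$, and thus on $S$. This proves~(i).

In~(ii), the group $M$ acts on $T_xS$ by triangular matrices. Their diagonal entries give a homomorphism $M\to\Bbbk^*\times\Bbbk^*$, whose kernel is a $p$-group by~(i). If the first entry is always $1$, then the image is cyclic.
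\end{proof}

\begin{proposition}\label{proposition:curve}
Let $S$ be a surface, and let $G\subset\Aut(S)$ be a finite group. Suppose that a subgroup $H\subset G$ of index at most $2$ fixes a point or preserves a smooth rational curve. Then $j(G)\le\max\{8,2a_p\}\le J_p$.
\end{proposition}

\begin{proof}
After blowing up the point in the first case, we have a faithful action of $H$ on a surface with an invariant curve $C\cong\PP^1$. We will not need $G$ to act on this surface. Let $B$ and $I$ be the image and the kernel of $H\to\Aut(C)$, and choose $g\in G$ whose image generates $G/H$.

Suppose that $B$ is not primitive. Then a subgroup $M\subset H$ of index at most $2$ fixes a point $x\in C$. It preserves the line $T_xC$, so it is $p$-by-abelian by Lemma~\ref{lemma:point}. Both $M$ and $gMg^{-1}$ are normal of index at most $2$ in $H$, and $g^2\in H$. Therefore, $M\cap gMg^{-1}$ is normal of index at most $8$ in $G$, and $j(G)\le8$.

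Suppose that $B$ is primitive. The group $I$ is $p$-by-cyclic by Lemma~\ref{lemma:point}, applied at any point of $C$. Hence $gIg^{-1}$ is a normal $p$-by-cyclic subgroup of $H$. Its image in $B$ is trivial by Lemma~\ref{lemma:P1}(i), which means that $gIg^{-1}=I$. Thus $I$ is normal in $G$, and $j(G)\le w(G/I)\le2w(B)\le2a_p$.
\end{proof}

\section{Projective plane}\label{section:P2}

For groups acting on $\PP^2$, we combine Proposition~\ref{proposition:curve} with the classification of H.\,Mitchell.

\begin{theorem}[{\cite{Mitchell}, see also \cite{Bloom} and \cite[Theorem~2.4]{King}}]\label{theorem:Mitchell}
Suppose that a finite group $G\subset\PGL_3(\Bbbk)$ preserves no point, no line, no smooth conic, and no triple of non-collinear points. Then $G$ is isomorphic to one of the following:
\begin{itemize}
\item[(1)] $\PSL_3(\FF_q)$, $\PGL_3(\FF_q)$, $\PSU_3(\FF_q)$, or $\PGU_3(\FF_q)$;
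\item[(2)] a subgroup of $\mumu_3^2\rtimes\SL_2(\FF_3)$ containing $\mumu_3^2$, where $p\ne3$;
\item[(3)] $\PSL_2(\FF_7)$ or $\mathfrak A_6$;
\item[(4)] a group of order $720$ or $2520$, where $p=5$.
\end{itemize}
\end{theorem}

The references state this for subgroups of $\PSL_3$ over finite fields. This covers our $G$: its preimage in $\SL_3(\Bbbk)$ is finite and irreducible, and an irreducible representation of a finite group over $\Bbbk$ can be defined over a finite field.

\begin{corollary}\label{corollary:P2}
One has $j(G)\le J_p$ for every finite group $G\subset\PGL_3(\Bbbk)$.
\end{corollary}

\begin{proof}
If $G$ preserves a point, a line, or a smooth conic, apply Proposition~\ref{proposition:curve}. If it permutes three non-collinear points, then the kernel of this action is diagonal, and $j(G)\le6$. Otherwise Theorem~\ref{theorem:Mitchell} applies. In case~(1) we have $w(G)<1$ by Example~\ref{example:Lie}. In case~(2) we have $j(G)\le24$ and $p\ge5$. The weight of $\PSL_2(\FF_7)$ is at most $168$, and equals $168/27<10$ for $p=3$. The weight of $\mathfrak A_6$ is $360$ for $p\ge7$, and is less than $3$ for $p\le5$. In case~(4) we have $w(G)\le2520/125<J_5$.
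\end{proof}

\section{Conic bundles}\label{section:CB}

We turn to surfaces with a \emph{conic bundle}, by which we mean a morphism to $\PP^1$ whose fibers are all isomorphic to reduced plane conics.

\begin{proposition}\label{proposition:CB}
Let $S$ be a surface, let $G\subset\Aut(S)$ be a finite group, and let $S\to\PP^1$ be a $G$-equivariant conic bundle. Then $j(G)\le J_p$.
\end{proposition}

\begin{proof}
Let $B$ and $F$ be the image and the kernel of the action of $G$ on the base. If $B$ is not primitive, then a subgroup of index at most $2$ in $G$ preserves a fiber. This fiber is either a smooth rational curve or has a unique singular point, so Proposition~\ref{proposition:curve} applies.

Suppose that $B$ is primitive. The group $F$ acts faithfully on a general fiber, and so embeds into $\PGL_2(\Bbbk)$. Its characteristic subgroup $N$ from Lemma~\ref{lemma:P1}(ii) is normal in $G$. Hence $j(G)\le w(B)\,w(F/N)\le a_pb_p\le J_p$.
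\end{proof}

\section{Del Pezzo surfaces}\label{section:dP}

In this section $S$ is a del Pezzo surface of degree $d=K_S^2$, and $G\subset\Aut(S)$ is a finite group. We use the standard descriptions of the $(-1)$-curves and of the anticanonical map of $S$, recalling them where they are needed. We also use that for $d\le5$ the group $\Aut(S)$ acts faithfully on $\Pic(S)\cong\mathbb Z^{10-d}$ as a subgroup of a Weyl group. This Weyl group is $\mathfrak S_5$ for $d=5$, and has order $2^7\cdot3^4\cdot5$ for $d=3$. For these facts see \cite[Chapters~8 and~9]{Dolgachev}, and also \cite{DD} and \cite[\S2]{DM} for positive characteristic.

We start with cubic surfaces.

\begin{lemma}\label{lemma:2-Sylow}
If $d=3$, then every $2$-subgroup $Q\subset\Aut(S)$ has order at most~$16$.
\end{lemma}

\begin{proof}
The group $Q$ preserves one of the $27$ lines on $S$, say $L$. Projection from $L$ is a $Q$-equivariant conic bundle $S\to\PP^1$ with five singular fibers. The image of $Q$ in $\Aut(\PP^1)$ permutes the five corresponding points faithfully, and fixes one of them. So it is a cyclic $2$-subgroup of $\mathfrak S_5$, and has order at most $4$.

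Let $Q_0$ be the kernel of the action on $\PP^1$. If $g\in Q_0$, then $g^2$ preserves $L$ and each component of each singular fiber. These curves span $\Pic(S)\otimes\mathbb Q$, so $g^2=1$. Thus $Q_0$ is an elementary abelian $2$-group. By Lemma~\ref{lemma:point}(i), it acts faithfully on the tangent plane to $S$ at the singular point of a singular fiber. This action is diagonalizable with eigenvalues $\pm1$, so $|Q_0|\le4$.
\end{proof}

\begin{lemma}\label{lemma:cubic}
If $d=3$ and $\rk\Pic(S)^G=1$, then $j(G)\le J_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:2-Sylow}, the order of $G$ divides $2^4\cdot3^4\cdot5=6480$. This settles the case $p\ge7$.

Let $p=3$. Consider a $G$-orbit consisting of $n$ lines. The class of their sum is $-aK_S$ for some $a\in\mathbb Q$. Intersecting with a line shows that $a\in\mathbb Z$, and intersecting with $-K_S$ gives $n=3a$. Hence $3$ divides $|G|$, and $w(G)\le 2^4\cdot5/3^2<10$.

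Let $p=5$. If $5$ divides $|G|$, then $w(G)\le6480/125<168$. So we may assume that $|G|$ divides $2^4\cdot3^4$. Let $R$ be the largest normal $3$-subgroup of $G$. Then $G/R$ has no non-trivial normal $3$-subgroups, so its largest nilpotent normal subgroup is a $2$-group, of order at most $16$. By Theorem~\ref{theorem:textbook}(iii), a $3$-Sylow subgroup of $G/R$ acts faithfully on this $2$-group. By Theorem~\ref{theorem:textbook}(ii), it therefore embeds into the group $\GL_4(\FF_2)$ of order $2^6\cdot3^2\cdot5\cdot7$. Thus $|G/R|\le16\cdot9=144$, and we are done if $R$ is abelian.

Suppose that $R$ is not abelian. The group $G$ acts on the space $V=H^0(S,-K_S)$ of linear forms on $\PP^3\supset S$, and no non-trivial element acts by a scalar. Since $p\ne3$, the $R$-module $V$ is a direct sum of simple modules whose dimensions are powers of $3$. Hence $V=U\oplus\Bbbk t$, where $U$ is simple of dimension $3$. Both summands are $G$-invariant, because $R$ is normal. Write the equation of $S$ as
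$$
f_3+tf_2+t^2f_1+ct^3=0,\qquad f_i\in\Sym^iU,\quad c\in\Bbbk.
$$
Here $f_3\ne0$, because $S$ is irreducible. A central element of order $3$ in $R$ acts on $U$ and on $t$ by two different cube roots of unity, and multiplies the equation by a scalar. This forces $f_1=f_2=0$. Since $S$ is smooth, we have $c\ne0$, and the $G$-invariant plane cubic $E=\{t=f_3=0\}$ is smooth.

An element of $G$ acting trivially on $E$ is, up to a scalar, the identity on $U$ and multiplication by a cube root of unity on $t$. So there are at most $3$ such elements. The image of $G$ in $\Aut(E)$ permutes the nine inflection points, and the stabilizer of a point in $\Aut(E)$ has order at most $6$ in characteristic $5$, see \cite[Theorem~III.10.1]{Silverman}. Therefore, $|G|\le3\cdot9\cdot6=162<168$.
\end{proof}

\begin{proposition}\label{proposition:dP}
For any $d$, if $\rk\Pic(S)^G=1$, then $j(G)\le J_p$.
\end{proposition}

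\begin{proof}
The cases $S\cong\PP^2$, $S\cong\PP^1\times\PP^1$, and $d=3$ are covered by Corollary~\ref{corollary:P2}, Corollary~\ref{corollary:quadric}, and Lemma~\ref{lemma:cubic}. Any other surface with $d\ge7$ has an invariant $(-1)$-curve, and for $d=1$ the unique base point of $|-K_S|$ is fixed by $G$. So Proposition~\ref{proposition:curve} applies to these surfaces.

If $d=6$, then the $(-1)$-curves form a hexagon. The kernel of the action of $G$ on the set of these curves fixes a vertex and the tangent direction of a side, so it is $p$-by-abelian by Lemma~\ref{lemma:point}. Its index divides $12$. Hence $j(G)\le12$, and $j(G)\le4$ for $p=3$.

If $d=5$, then $G\subset\mathfrak S_5$. We have $w(G)\le120$, which suffices for $p\ge5$. If $p=3$ divides $|G|$, then $w(G)\le120/27<10$. Otherwise $|G|$ divides $40$, so the $5$-Sylow subgroup of $G$ is normal, and $j(G)\le8$.

If $d=4$, then, since $p$ is odd, the anticanonical model of $S$ in $\PP^4$ can be written as $\sum x_i^2=\sum\lambda_ix_i^2=0$ with distinct $\lambda_i$. Let $B\subset\PGL_2(\Bbbk)$ be the image of the action of $G$ on the pencil of quadrics through $S$. This pencil has five singular members, whose vertices are the coordinate points. So $B\subset\mathfrak S_5$, the kernel of $G\to B$ is diagonal, and $j(G)\le w(B)$. As for $d=5$, we have $w(B)\le J_p$ unless $p=3$ and $3\nmid|B|$. In this case $B$ is not primitive by Theorem~\ref{theorem:Dickson}, so it has a cyclic subgroup of index at most $2$. A cyclic subgroup of $\mathfrak S_5$ of order coprime to $3$ has order at most $5$. Hence $|B|\le10$.

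If $d=2$, then $|-K_S|$ defines a $G$-equivariant double cover $S\to\PP^2$. Let $\gamma$ be its Galois involution, and let $\bar G$ be the image of $G$ in $\PGL_3(\Bbbk)$. For any $D\in\Pic(S)$, the class $D+\gamma^*D$ comes from $\PP^2$, and so is a multiple of $K_S$. Thus $\gamma$ acts as $-1$ on the lattice $K_S^\perp$ of rank $7$, and has determinant $-1$ there. Taking the determinant on this lattice, we get an embedding $G\subset\bar G\times\{\pm1\}$. It shows that the preimage in $G$ of a $p$-by-abelian subgroup of $\bar G$ is $p$-by-abelian. Hence $j(G)\le j(\bar G)\le J_p$ by Corollary~\ref{corollary:P2}.
\end{proof}

\section{Proof of the main result}\label{section:proof}

It remains to apply the equivariant Minimal Model Program and to check the extremal examples.

\begin{theorem}[{see \cite[Theorem~1G]{Iskovskikh} and \cite{Prokhorov}; for regularization of the action see \cite[Lemma~3.6]{CS24}}]\label{theorem:MMP}
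Every finite group $G\subset\Cr_2(\Bbbk)$ acts faithfully on a rational surface $S$ which either has a $G$-equivariant conic bundle, or is a del Pezzo surface with $\rk\Pic(S)^G=1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Theorem~\ref{theorem:MMP} and Propositions~\ref{proposition:CB} and~\ref{proposition:dP}, every finite group $G\subset\Cr_2(\Bbbk)$ satisfies $j(G)\le J_p$. Lemma~\ref{lemma:reduction} now gives the required subgroup $A$.

For $q>3$, the group $\PSL_2(\FF_q)\subset\Aut(\PP^1\times\PP^1)\subset\Cr_2(\Bbbk)$ is simple and non-abelian, and its $p$-Sylow subgroup has order $q$. Given any $J$ and any $e<3$, its order $q(q^2-1)/2$ exceeds $Jq^e$ for large $q$. So the exponent cannot be decreased.

To see that $J_p$ cannot be decreased, we exhibit a group of order coprime to $p$ whose normal abelian subgroups all have index at least $J_p$. Recall that a faithful complex representation of a group of order coprime to $p$ reduces to a faithful representation over $\Bbbk$. In particular, $\mathfrak A_5\subset\PGL_2(\Bbbk)$ for $p\ge7$, and $\PSL_2(\FF_7)\subset\PGL_3(\Bbbk)$ for $p=5$.

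For $p\ge7$, take the group $(\mathfrak A_5\times\mathfrak A_5)\rtimes\mumu_2\subset\Aut(\PP^1\times\PP^1)$ of order $7200$, where $\mumu_2$ swaps the factors. A normal abelian subgroup meets $\mathfrak A_5\times\mathfrak A_5$ trivially, hence centralizes it, and so is trivial.

For $p=5$, take the simple group $\PSL_2(\FF_7)$ of order $168$.

For $p=3$, let $\zeta\in\Bbbk$ be a primitive fifth root of unity, and define $S\subset\PP^4$ by
$$
\sum_{i\in\mathbb Z/5}\zeta^ix_i^2=\sum_{i\in\mathbb Z/5}\zeta^{-i}x_i^2=0.
$$
The ratios $\zeta^{2i}$ are distinct, so $S$ is smooth. It is a del Pezzo surface of degree $4$, and thus is rational. It is preserved by the group $V\cong\mumu_2^4$ of sign changes, and by the dihedral group $D$ of order $10$ which permutes the coordinates by $i\mapsto\pm i+c$. So $G=V\rtimes D$ is a subgroup of $\Cr_2(\Bbbk)$ of order $160$. The action of $D$ on $V$ is faithful, and it is irreducible because $2$ has order $4$ modulo $5$. Hence a normal abelian subgroup of $G$ either contains $V$ or meets it trivially. In both cases it centralizes $V$, so it lies in $V$ and has index at least $10$.
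\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloom}
D.\,M.~Bloom, \emph{The subgroups of $\PSL(3,q)$ for odd $q$}, Trans. Amer. Math. Soc. \textbf{127} (1967), 150--178.

\bibitem{CS24}
Y.~Chen, C.~Shramov, \emph{Automorphisms of surfaces over fields of positive characteristic}, Geom. Topol. \textbf{28} (2024), 2747--2791.

\bibitem{CS25}
Y.~Chen, C.~Shramov, \emph{On $p$-Jordan constant of Cremona group of rank $2$ in odd characteristic}, arXiv:2509.15522.

\bibitem{Dolgachev}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem{DD}
I.~Dolgachev, A.~Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. \textbf{83} (2019), no.~3.

\bibitem{DM}
I.~Dolgachev, G.~Martin, \emph{Automorphisms of del Pezzo surfaces in odd characteristic}, J. Lond. Math. Soc. (2) \textbf{109} (2024).

\bibitem{Faber}
X.~Faber, \emph{Finite $p$-irregular subgroups of $\PGL_2(k)$}, La Matematica \textbf{2} (2023); arXiv:1112.1999.

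\bibitem{Hu}
F.~Hu, \emph{Jordan property for algebraic groups and automorphism groups of projective varieties in arbitrary characteristic}, Indiana Univ. Math. J. \textbf{69} (2020), 2493--2504.

\bibitem{Isaacs}
I.\,M.~Isaacs, \emph{Finite group theory}, Grad. Stud. Math. \textbf{92}, Amer. Math. Soc., 2008.

\bibitem{Iskovskikh}
V.\,A.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR Izv. \textbf{14} (1980), 17--39.

\bibitem{King}
O.\,H.~King, \emph{The subgroup structure of finite classical groups in terms of geometric configurations}, Surveys in combinatorics 2005, London Math. Soc. Lecture Note Ser. \textbf{327}, 29--56.

\bibitem{LarsenPink}
M.~Larsen, R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem{Mitchell}
H.\,H.~Mitchell, \emph{Determination of the ordinary and modular ternary linear groups}, Trans. Amer. Math. Soc. \textbf{12} (1911), 207--242.

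\bibitem{Prokhorov}
Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem{PS}
Yu.~Prokhorov, C.~Shramov, \emph{Jordan constant for Cremona group of rank $3$}, Mosc. Math. J. \textbf{17} (2017), 457--509.

\bibitem{Serre}
J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank $2$ over an arbitrary field}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem{Silverman}
J.\,H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\bibitem{Yasinsky}
E.~Yasinsky, \emph{The Jordan constant for Cremona group of rank $2$}, Bull. Korean Math. Soc. \textbf{54} (2017), 1859--1871.

\end{thebibliography}

\end{document}
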